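\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\let\le\leqslant
\let\ge\geqslant
\let\phi\varphi
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\ini}{in}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{problem}{Open problem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{General Sums of Squares and Fr\"oberg's Conjecture in Degree $2d$}
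\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that for every $d\ge2$ and all sufficiently large $n$, any number of general forms of degree $d$ in $n$ variables either generate all forms of degree $2d$ or satisfy only the Koszul relations in that degree. This proves Fr\"oberg's conjecture, for large $n$, in the first degree where Koszul relations occur. It was previously known up to degree $2d-1$. As a consequence, we find the exact number of squares needed to represent a general form of degree $2d$, which settles the case of squares of Ottaviani's conjecture for large $n$. The proof treats a relation as a symmetric codeword of a dual product code, and adapts the separation by rank that Kalachev and Panteleev used to show that random codes are product-expanding.
\end{abstract}

\section{Introduction}

Let $S=\CC[z_1,\dots,z_n]$, and let $S_j$ be the space of forms of degree $j$, of dimension $N_j:=\binom{n+j-1}{j}$. Consider the ideal $I$ generated by $r$ general forms $g_1,\dots,g_r$ of degree $d$. In 1985 Fr\"oberg~\cite{Froberg} conjectured that
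\begin{equation}\label{eq:froberg}
\sum_{j\ge0}\dim(S/I)_j\,\tau^j=\left[\frac{(1-\tau^d)^r}{(1-\tau)^n}\right]_+,
\end{equation}
where the brackets delete the first non-positive term and all later terms. Informally, general forms should satisfy only the \emph{Koszul relations} $g_ig_j-g_jg_i=0$ and their consequences, until the ideal contains everything.

The conjecture is clear for $r\le n$. It is known for $n=2$~\cite{Froberg}, for $n=3$~\cite{Anick}, and for $r=n+1$~\cite{Stanley}. For many variables, progress has been made one degree at a time. Hochster and Laksov~\cite{HL} proved~\eqref{eq:froberg} in degree $d+1$. Nenashev~\cite{Nenashev} proved it in degree $d+l$ when $r$ is at distance at least $N_l$ from $N_{d+l}/N_l$, which gives no information for $l\ge d$. Recently Boij, Dannetun, and Lundqvist~\cite{BDL} proved it in degree $d+2$ for $d>2$, and in all degrees up to $2d-1$ when $n$ is large in terms of $d$. In all these degrees the Koszul relations are absent, and the task is to show that the products of the $g_i$ with monomials are independent or spanning. The Koszul relations first appear in degree $2d$, where the conjecture says that for $r\le N_d$
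\begin{equation}\label{eq:2d}
\dim I_{2d}=\min\left(N_{2d},\ rN_d-\binom r2\right).
\end{equation}

This degree is also of independent interest. The space $I_{2d}$ is the image of the differential of the map $(g_1,\dots,g_r)\mapsto g_1^2+\dots+g_r^2$. Hence~\eqref{eq:2d} determines how many squares are needed to write a general form of degree $2d$. Fr\"oberg, Ottaviani, and Shapiro~\cite{FOS} showed that $2^{n-1}$ squares always suffice, and that this is optimal when $d$ is large in terms of $n$. Ottaviani conjectured (see~\cite[Conjecture~1.2]{LORS}) that for all $n$ and $d$ the answer is given by counting parameters:
\begin{equation}\label{eq:r0}
r_0(n,d):=\min\left\{r \;\middle|\; rN_d-\binom r2\ge N_{2d}\right\}.
\end{equation}
His conjecture covers higher powers as well; see~\cite{DH} for recent progress on those. The general bound on generic ranks of Blomenhofer and Casarotti~\cite{BC} has an additive error $N_d$ here, which exceeds $r_0(n,d)$.

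Our main result (Theorem~\ref{th:main}) is that~\eqref{eq:2d} holds for \emph{every} $r$ once $n$ is large in terms of $d$. It follows that a general form of degree $2d$ is a sum of exactly $r_0(n,d)$ squares. It also follows that~\eqref{eq:froberg} holds in all degrees for $r\ge r_0(n,d)$. For quadrics this is the range $r\ge(0.0917\ldots+o(1))n^2$, while~\cite{HL,BDL} give $r\ge(1/6+o(1))n^2$.

The approach comes from coding theory. Given codes $\cC_1,\cC_2\subseteq\mathbb F_q^n$, their \emph{dual product} is the code $\cC_1\boxplus\cC_2=\cC_1\otimes\mathbb F_q^n+\mathbb F_q^n\otimes\cC_2$. Kalachev and Panteleev~\cite{KP} proved that for random codes every light codeword of $\cC_1\boxplus\cC_2$ is a sum of a few columns from $\cC_1$ and rows from $\cC_2$.\footnote{Over $\mathbb F_2$ this was shown independently in~\cite{DHLV}.} They separate the codewords by rank. A union bound handles large rank, but it is too weak for small rank. There they use the fact that the column or row space of a codeword meets one of the codes in at least half of its dimension. A random code cannot meet a \emph{sparse} subspace in this way, because sparse subspaces are few.

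A non-Koszul relation of degree $2d$ is a symmetric codeword of $V\boxplus V$, where $V$ is the span of the $g_i$. The condition of small weight is replaced by the condition that the codeword vanishes under multiplication of polynomials. We show that there is a suitable notion of sparse subspace in this setting, and that it disposes of small rank. For large rank a plain union bound no longer works, since~\eqref{eq:2d} leaves no slack. Most of our work goes into this case.

\begin{remark}
Besides~\cite{KP}, we use three earlier ideas. Counting relations according to their rank goes back to~\cite{HL}. Lemma~\ref{lm:tangent} is a version of Terracini's lemma and of the classical description of tangential contact loci (see~\cite{CC}). Lemma~\ref{lm:cover} is a case of the theorem of He, Li, Sun, and Zhang~\cite{HLSZ} that Shearer's bound is tight for the quantum Lov\'asz local lemma, and we reuse their splitting of a tensor factor in Lemma~\ref{lm:gain}.
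\end{remark}

\section{Syzygies in Degree $2d$}

We fix $d\ge2$ and put $E:=S_d$, $N:=N_d$. Let $\mu\colon\Sym^2E\to S_{2d}$ be the multiplication map. For subspaces $A,B\subseteq E$ we denote by $A\cdot B$ the span of their symmetric products in $\Sym^2E$, and we write $AB:=\mu(A\cdot B)$ and $A^2:=AA$. An element $x\in\Sym^2E$ is a symmetric matrix, so it has a rank and a column space $X\subseteq E$. In a suitable basis of $X$ we have $x=\sum_a u_a\cdot u_a$. An operator $\phi\in\End(E)$ acts on $\Sym^2E$ by $\phi(u\cdot u'):=\phi u\cdot u'+u\cdot\phi u'$.

Let $\Gr(r,E)$ be the Grassmannian of $r$-dimensional subspaces of $E$. For $V\in\Gr(r,E)$ the space $V\cdot E$ is the symmetric part of $V\boxplus V$. It has dimension $rN-\binom r2$, since the Koszul relations already hold in $\Sym^2E$.

\begin{definition}[syzygy]
A \emph{syzygy} of a subspace $V\subseteq E$ is a non-zero element $x\in V\cdot E$ such that $\mu(x)=0$.
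\end{definition}

Thus~\eqref{eq:2d} says that a general $V$ has no syzygy unless $VE=S_{2d}$. Two constants will appear throughout:
\begin{equation}\label{eq:c}
K:=\binom{2d-1}{d}=\frac12\binom{2d}d,\qquad c:=1-\sqrt{1-1/K},\qquad\text{so that}\quad K(2c-c^2)=1.
\end{equation}
Note that $c<1/K\le1/3$. As $n\to\infty$ we have $N_{2d}\sim N^2/2K$ and $r_0(n,d)\sim cN$.

\begin{theorem}\label{th:main}
For every $d\ge2$ there exists $n_0$ such that for all $n\ge n_0$ and $0\le r\le N$ a general subspace $V\in\Gr(r,E)$ satisfies
\[
\dim VE=\min\left(N_{2d},\ rN-\binom r2\right).
\]
\end{theorem}

\begin{corollary}[sums of squares]\label{cr:squares}
For every $d\ge2$ and all sufficiently large $n$, a general form of degree $2d$ in $n$ variables is a sum of $r_0(n,d)$ squares, and is not a sum of fewer squares.
\end{corollary}

\begin{corollary}[Hilbert series]\label{cr:froberg}
For every $d\ge2$ and all sufficiently large $n$, equality~\eqref{eq:froberg} holds in degrees at most $2d$ for every $r$. It holds in all degrees for every $r\ge r_0(n,d)$.
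\end{corollary}

A property holds for a \emph{general} point of an irreducible variety if it holds on a dense open subset. We often use two standard facts. First, the rank of a linear map that depends on parameters is largest for general parameters. Second, there is a \emph{union bound}: if a constructible family of objects has dimension less than $m$, and each object excludes a set of parameters of codimension at least $m$, then a general parameter is excluded by no object.

\subsection{Proof Outline}

Suppose that a general $V$ has a syzygy although $VE\ne S_{2d}$, and take $r=\dim V$ maximal. Consider
\begin{equation}\label{eq:U}
U:=\{u\in E\mid uE\subseteq VE\},\qquad k:=\dim U/V,\qquad t:=\dim E/U.
\end{equation}
Differentiating with respect to $V$, we find that $U^2$ has codimension at least $rt$, that every syzygy has rank at most $2k$, and that $U$ has many deformations preserving $\dim U^2$ (Lemma~\ref{lm:tangent}). The number $t$ bounds the rank of the symmetric bilinear forms on $E$ that come from functionals on $S_{2d}/VE$. So $k$ and $t$ both control a rank, and there are two cases.

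\begin{enumerate}
\item One of $k$ and $t$ is small compared with $N$. Call a space of forms sparse if most of it vanishes on a general subspace of $\CC^n$ of small linear dimension. An example is $z_1S_{d-1}$. Sparse subspaces are few, so neither $V$ nor $V^\perp$ contains one. This gives an analogue of property~$(*)$ from~\cite{KP} (Lemma~\ref{lm:star}), which excludes small $k$ and small $t$ (Lemmas~\ref{lm:smallk} and~\ref{lm:smallt}).
\item Both $k$ and $t$ are of order $N$. Now one syzygy forces a degeneracy of order $N^2$, so we can afford errors of size $o(N^2)$. We cut the variables into many small blocks and specialize $V$ to a sum of general multilinear pieces $V_f$, one for each set $f$ of $d$ blocks. Then $U$ can be taken to be graded. We show that almost every piece of $U$ is either close to $V_f$ or close to the whole space (Lemmas~\ref{lm:gain} and~\ref{lm:typical}). Such a $U$ turns out to have too few deformations.
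\end{enumerate}

\subsection{Properties of General Linear Subspaces}

For a subspace $F\subseteq E$ let $\rho_a(F)$ be the largest dimension of the restriction of $F$ to an $a$-dimensional subspace $L\subseteq\CC^n$. The maximum is attained for general $L$, and it is non-decreasing in $a$.

\begin{lemma}[on sparse subspaces]\label{lm:star}
For all $\kappa,\eps\in(0,1)$ there exists $\delta>0$ such that for large $n$ and $r\le(1-\kappa)N$ a general $V\in\Gr(r,E)$ has the following property:
\begin{itemize}
\item[$(*)$] every subspace $F\subseteq V$ with $\dim F\le\delta N$ satisfies $\rho_{\lfloor\eps n\rfloor}(F)\ge(1-\eps)\dim F$.
\end{itemize}
\end{lemma}
\begin{proof}
Split the variables into $b$ nearly equal blocks, and put $a:=d\lceil n/b\rceil$. For a set $f$ of $d$ blocks let $E_f$ be the span of the monomials with one variable from each block of $f$. Let $E_0$ be the span of all remaining monomials of degree $d$. Fix $b$ so large that for all large $n$
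\[
\dim E_0\le\kappa N/4,\qquad m:=\bigl\lfloor\lfloor\eps n\rfloor/a\bigr\rfloor\ge4/(\kappa\eps),
\]
and put $\delta:=1/\binom bd$. A subspace $F$ of dimension $j$ is called \emph{sparse} if $1\le j\le\delta N$ and $\rho_a(F)\le\kappa j/4$.

Let us count the sparse subspaces of dimension $j$. The projection $F_f$ of $F$ to $E_f$ factors through the restriction to a coordinate subspace of dimension at most $a$. Hence $\dim F_f\le\kappa j/4$, and the collections $(F_f)$ form a family of dimension at most $\kappa jN/4$. Given such a collection, $F$ lies in $E_0\oplus\bigoplus_fF_f$, which has dimension at most $\kappa N/2$. So the sparse subspaces form a family of dimension at most $3\kappa jN/4$. The condition $F\subseteq V$ has codimension $j(N-r)\ge\kappa jN$. By the union bound, a general $V$ contains no sparse subspace.

Now suppose that $F\subseteq V$ of dimension $j$ violates $(*)$. There is $0\le l<m$ such that $\rho_{(l+1)a}(F)-\rho_{la}(F)\le j/m$. Take $L$ of dimension $la$ attaining $\rho_{la}(F)$, and let $F'\subseteq F$ consist of the forms vanishing on $L$. Then $\dim F'>\eps j$. For every $L'$ of dimension $a$, the restriction of $F'$ to $L+L'$, and hence to $L'$, has dimension at most $j/m\le\kappa\eps j/4$. Thus $F'$ is sparse, a contradiction.
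\end{proof}

In the next two lemmas the first $\lfloor\eps n\rfloor$ variables are called \emph{low} and the others \emph{high}. For a monomial order, $\ini(A)$ is the set of leading monomials of a subspace $A$. It has $\dim A$ elements, and $\ini(AB)$ contains all products of an element of $\ini(A)$ and an element of $\ini(B)$.

\begin{lemma}\label{lm:smallk}
Put $c_1:=(c+1/K)/2$. There exists $\delta_1>0$ such that for large $n$ and $r\le c_1N$ a general $V\in\Gr(r,E)$ has no syzygy of rank at most $\delta_1N$.
\end{lemma}
\begin{proof}
Fix $\eps>0$ with $c_1+(2d+3)\eps<1/K$. Take $\delta$ from Lemma~\ref{lm:star} for $\kappa=1/2$, and put $\delta_1:=\min(\delta,\eps^d/2)$. Suppose that $x$ is a syzygy of rank at most $\delta_1N$ with column space $X$, and put
\[
j:=\dim(X\cap V),\qquad i:=\dim X-j,\qquad h:=\dim XE.
\]
The matrix $x$ is a non-degenerate form on $X^*$. Since $x\in V\cdot E$, the annihilator of $X\cap V$ is an isotropic subspace of dimension $i$. Hence $i\le j$, and in particular $j\ge1$.

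First we bound $h$ from above. The variety of symmetric matrices of rank $i+j$ has tangent space $X\cdot E$ at $x$. So the elements of $\ker\mu$ with the given rank and the given $h$ form a set of dimension at most $\dim(\ker\mu\cap X\cdot E)\le(i+j)N-h$. For fixed $X$, the condition $\dim(X\cap V)\ge j$ has codimension $j(N-r-i)$ in $\Gr(r,E)$. As $V$ is general, the union bound gives $(i+j)N-h\ge j(N-r-i)$. Therefore
\begin{equation}\label{eq:hup}
h\le iN+jr+ij\le N\bigl(i+(c_1+\eps)j\bigr).
\end{equation}

Next we bound $h$ from below. Choose coordinates that are general with respect to $X$. Order the monomials first by their degree in the low variables, and then lexicographically. By $(*)$ applied to $X\cap V$, at least $(1-\eps)j$ monomials of $\ini(X)$ involve only low variables. By Galligo's theorem~\cite[Theorems~15.20 and~15.23]{Eisenbud}, the set $\ini(X)$ is closed under replacing a variable by one of smaller index. If it contained a monomial involving only high variables, it would therefore contain all the $(\eps^d+o(1))N>\dim X$ monomials involving only low variables. So every monomial in $\ini(X)$ has degree at most $d-1$ in the high variables.

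Multiply $\ini(X)$ by the monomials of degree $d$ in the high variables. There are at least $(1-\eps)^dN$ of them. The low part of a product determines the low part of its factor from $\ini(X)$. So a product whose factor has high degree $l$ arises in at most $\binom{d+l}{l}$ ways. This number is $1$ for $l=0$, and at most $K$ for $l\le d-1$. Hence
\[
h\ge(1-\eps)^dN\bigl((1-\eps)j+i/K\bigr)\ge N\bigl(j+i/K-2(d+1)\eps j\bigr).
\]
Since $i\le j$, we have $j+i/K-i\ge j/K$. Together with~\eqref{eq:hup} this gives $1/K\le c_1+(2d+3)\eps$, contrary to the choice of $\eps$.
\end{proof}

\begin{lemma}\label{lm:smallt}
There exists $\delta_2>0$ such that for large $n$ and $r\ge cN/2$ a general $V\in\Gr(r,E)$ has the following property. Every subspace $U$ with $V\subseteq U\subseteq E$ and $1\le t:=\dim E/U\le\delta_2N$ satisfies $\codim U^2<rt$.
\end{lemma}
\begin{proof}
Put $\eps:=c/(4d+4)$, and take $\delta_2$ from Lemma~\ref{lm:star} for $\kappa=c/2$. We regard $E^*$ as the space of forms of degree $d$ in the dual variables. Then $V^\perp$ is a general subspace of dimension at most $(1-c/2)N$, so $(*)$ applies to $U^\perp\subseteq V^\perp$. This means that after a change of coordinates the span $E'\subseteq E$ of the monomials in the low variables has image of dimension at least $(1-\eps)t$ in $E/U$.

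Order the monomials first by their degree in the high variables, so that those of $E'$ are the smallest. Call the $t$ monomials of degree $d$ outside $\ini(U)$ \emph{standard}. At most $\eps t$ of them lie outside $E'$.

Consider a monomial of degree $2d$ outside $\ini(U^2)$. Each of its factorizations into two monomials of degree $d$ has a standard factor. If its high degree is at least $2$, we can choose both factors outside $E'$, so there are at most $\eps tN$ such monomials. If its high degree is at most $1$, it is the product of a standard monomial and a monomial divisible by a low variable, because $d\ge2$. There are at most $t\eps nN_{d-1}\le d\eps tN$ such monomials. Hence $\codim U^2\le(d+1)\eps tN<rt$.
\end{proof}

The next lemma holds for all $n$.

\begin{lemma}\label{lm:tangent}
Let $V\in\Gr(r,E)$ be general, and suppose that $VE\ne S_{2d}$. Define $U$, $k$, and $t\ge1$ by~\eqref{eq:U}, and put $R:=\ker\mu\cap(U\cdot U)$. Then:
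\begin{enumerate}
\item[(a)] $U^2=VU$, and multiplication induces an isomorphism $V\otimes(E/U)\to VE/U^2$;
\item[(b)] there is a subspace $\cD\subseteq\End(E)$ of codimension $kt$ such that $\mu(\phi x)\in U^2$ for all $\phi\in\cD$ and $x\in R$;
\item[(c)] every syzygy of $V$ has rank at most $2k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $g_1,\dots,g_r$ be a basis of $V$. Near this general point of $E^r$ the spaces $VE$, $U$, $U^2$, and $R$ have constant dimension, so they form vector bundles. Fix any $p=(p_1,\dots,p_r)\in E^r$, and consider the spaces $V(s)$, $U(s)$, $R(s)$ given by the forms $g_i+sp_i$. A dot denotes the derivative at $s=0$.

(a) Suppose that $uu'=\sum_ig_ih_i$, where $u,u'\in U$ and $h_i\in E$. Extend $u$ to a family $u(s)\in U(s)$. Then $u(s)u'\in V(s)E$, so the $h_i$ extend to families with $u(s)u'=\sum_i(g_i+sp_i)h_i(s)$. Differentiating, we get
\[
\sum_ip_ih_i=\dot uu'-\sum_ig_i\dot h_i\in VE,
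\]
because $u'\in U$. Since $p$ is arbitrary, all $h_i$ lie in $U$. This shows that $U^2=VU$. Taking $u=0$, we also see that every relation $\sum_ig_ih_i=0$ has its coefficients in $U$, which gives the isomorphism.

(b) The family $U(s)$ has a derivative $\dot U_p\in\Hom(U,E/U)$. It is linear in $p$, and it sends $g_i$ to $p_i+U$. So these derivatives form a space of dimension at least $rt$. The operators $\phi\in\End(E)$ that induce one of them form a subspace of codimension at most $(r+k)t-rt=kt$. Given such a $\phi$, choose a basis $u_a(s)$ of $U(s)$. Then $\dot u_a-\phi u_a\in U$. Extend $x\in R$ to a family $x(s)\in R(s)$, and write it in this basis. Differentiating $\mu(x(s))=0$ gives $\mu(\phi x)\in U^2$. Passing to a subspace, we may make the codimension exactly $kt$.

(c) Let $x$ be a syzygy with column space $X$. By the proof of (a) we have $x\in R$ and $X\subseteq U$. The map $\phi\mapsto\mu(\phi x)+U^2$ on $\End(E)$ has image $(XE+U^2)/U^2$. By (a) this image has dimension at least $t\dim(X\cap V)$, and by (b) it has dimension at most $kt$. Hence $\dim(X\cap V)\le k$. Since also $\dim X/(X\cap V)\le k$, the claim follows.
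\end{proof}

\subsection{Multilinear Systems}

Let $\sigma$ be a fixed finite set. For each $i\in\sigma$ let $W_i$ be a space of dimension $w$, and put $W_f:=\bigotimes_{i\in f}W_i$ for $f\subseteq\sigma$. In this subsection $o(\cdot)$ refers to $w\to\infty$. The \emph{density} $\norm A$ and the \emph{defect} $\df A$ of a subspace $A\subseteq W_f$ are its dimension and its codimension divided by $w^{|f|}$. We use the same normalization for quotients.

Given weights $c_f\ge0$ for the non-empty sets $f\subseteq\sigma$, and a set $\sigma'\subseteq\sigma$, put
\[
Z(\sigma'):=\sum_{\mathcal M}\ \prod_{f\in\mathcal M}(-c_f),
\]
where $\mathcal M$ runs over all families of pairwise disjoint non-empty subsets of $\sigma'$.

\begin{lemma}[\cite{HLSZ}]\label{lm:cover}
Suppose that $Z(\sigma)\le0$, and that each $V_f\subseteq W_f$ is spanned by $(c_f+o(1))w^{|f|}$ general vectors. Then $\sum_fV_f\otimes W_{\sigma\setminus f}$ has defect $o(1)$ in $W_\sigma$.
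\end{lemma}
\noindent For completeness, we prove this form of the lemma in Appendix~\ref{app:aux}.

From now on $|\sigma|=2d$. An \emph{edge} is a $d$-element set $f\subseteq\sigma$, and $\bar f:=\sigma\setminus f$. For each edge we are given subspaces $V_f\subseteq U_f\subseteq W_f$, where all $V_f$ have the same dimension $v=(c+o(1))w^d$. We write
\[
k_f:=\norm{U_f/V_f},\qquad t_f:=\df U_f,\qquad\text{so that}\quad k_f+t_f=1-c+o(1).
\]
All estimates below are uniform in the choice of the $U_f$.

\begin{lemma}\label{lm:J}
If the $V_f$ are general, then $J:=\sum_fV_f\otimes U_{\bar f}$ has defect $c\sum_ft_f+o(1)$.
\end{lemma}
\begin{proof}
There are $K$ pairs $\{f,\bar f\}$. The two terms of $J$ given by such a pair span a space of density $2c-c^2-c(t_f+t_{\bar f})+o(1)$. By~\eqref{eq:c}, this gives $\df J\ge c\sum_ft_f-o(1)$. With weight $c$ on each edge we have $Z(\sigma)=1-2Kc+Kc^2=0$. So by Lemma~\ref{lm:cover} the defect is $o(1)$ when $U_f=W_f$ for all $f$. Shrinking each $W_f$ to $U_f$ increases the defect by at most $c\sum_ft_f+o(1)$.
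\end{proof}

The next lemma is a version of property $(*)$ for subspaces of positive density. Fix an integer $T>2/(c(1-c))$.

\begin{lemma}\label{lm:dense}
For every $\delta>0$ there exists $\eta_0>0$ such that the following holds for large $w$, every edge $f$, every $y\in f$, and general $V_f$. If $k_f,t_f\ge\delta$, then there is $L\subseteq W_{f\setminus\{y\}}$ of density $1/T+o(1)$ such that
\[
\df(U_f+L\otimes W_y)\le t_f-\frac1T\left(\frac{t_f}{1-c}+\eta_0\right).
\]
\end{lemma}
\begin{proof}
Fix a decomposition $W_{f\setminus\{y\}}=L_1\oplus\dots\oplus L_T$ into nearly equal parts. Put $\beta:=t_f/(1-c)$ and $\beta':=\beta+\eta_0$, where $\eta_0<\delta/2$. Then $\delta\le\beta\le1-\delta+o(1)$.

Suppose that no $L_l$ works. Then the restriction of $H:=U_f^\perp$ to each $L_l\otimes W_y$ lies in a space of dimension $(\beta'/T+o(1))w^d$. Choosing first these $T$ spaces, and then $H$ inside their direct sum, we see that the possible $H$ form a family of dimension at most
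\[
\bigl(\beta'(1-\beta')/T+t_f(\beta'-t_f)+o(1)\bigr)w^{2d}.
\]
The condition $V_f\subseteq H^\perp$ has codimension $(ct_f+o(1))w^{2d}$. The first coefficient minus the second is at most
\[
\beta(1-\beta)\bigl(1/T-c(1-c)\bigr)+2\eta_0+o(1)\le-\delta^2c(1-c)/2+2\eta_0+o(1).
\]
This is negative for small $\eta_0$, and the union bound gives a contradiction.
\end{proof}

Given an edge $e$, we call the edges other than $e$ and $\bar e$ \emph{mixed}, and we put
\[
I(e,\bar e):=U_e\otimes U_{\bar e}+\sum_{f\ne e}V_f\otimes W_{\bar f}\ \subseteq\ W_\sigma .
\]
If $U_e=V_e$ and all $V_f$ are general, this space has defect $ct_{\bar e}+o(1)$ by Lemma~\ref{lm:J}. We now show that a larger $U_e$ gives a definite gain, provided that the mixed spaces may be chosen after $U_e$ and $U_{\bar e}$.

\begin{lemma}\label{lm:gain}
For every $\delta>0$ there exists $\eta>0$ such that the following holds for large $w$ and general $V_e$, $V_{\bar e}$. For all $U_e$, $U_{\bar e}$ with $k_e,k_{\bar e},t_{\bar e}\ge\delta$, there are $v$-dimensional spaces $V_f$ on the mixed edges such that $\df I(e,\bar e)\le ct_{\bar e}-\eta$.
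\end{lemma}
\begin{proof}
Adding or deleting $o(w^d)$ vectors in a mixed space changes the defect by $o(1)$, so we ignore rounding. Write $e=\{1,\dots,d\}$ and $\sigma_j:=\sigma\setminus\{1,\dots,j\}$. Put
\[
\alpha_j:=1-c\binom{2d-j}{d}\quad(1\le j\le d),\qquad s_1:=\frac1K,\qquad s_j:=\frac{\alpha_{j-1}}{\alpha_j}\quad(2\le j\le d).
\]
By~\eqref{eq:c} we have $\alpha_1=Kc(1-c)$, and clearly $\alpha_d=1-c$. Hence $0<s_j<1$ and $s_1\cdots s_d=c$. Choose integers $a_j=(s_j+o(1))w$ with $a_1\cdots a_d\le v$, and choose surjections $\pi_j\colon W_j\to\CC^{a_j}$ that are general with respect to $V_e$ and $U_e$. Let $U^{(j)}$ be the image of $U_e$ after applying $\pi_1,\dots,\pi_j$ to the first $j$ factors. Its dimension is still normalized by $w^d$.

\emph{Step 1: the excess of $U_e$ survives the projections.} Since $V_e$ is general, a general tensor product of surjections has maximal rank on $V_e$, whatever the dimensions of the targets. Fix $1\le j<d$. Let $\psi(a)$ be the density of the image of $U^{(j-1)}$ under a general surjection $W_j\to\CC^a$. The function $\psi$ is concave, since the rank gained from one more general coordinate can only decrease as coordinates are added. At $a=(s_j\cdots s_d+o(1))w$ the image of $V_e$ alone gives $\psi(a)\ge c-o(1)$, and $\psi(w)=\norm{U^{(j-1)}}$. Therefore
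\[
\norm{U^{(j)}}-c\ge(s_j-s_j\cdots s_d)\left(\norm{U^{(j-1)}}-c\right)-o(1).
\]
So $\norm{U^{(d-1)}}\ge c+\eta_1$ for some $\eta_1>0$ depending only on $d$ and $\delta$. Here $U^{(d-1)}\subseteq B\otimes W_d$, where $B:=\CC^{a_1}\otimes\dots\otimes\CC^{a_{d-1}}$. Moreover, $\pi_d$ maps $U^{(d-1)}$ onto $B\otimes\CC^{a_d}$, because $a_1\cdots a_d\le v$.

\emph{Step 2: removing the indices $1,\dots,d-1$.} In $\CC^{a_1}\otimes\dots\otimes\CC^{a_j}\otimes W_{\sigma_j}$ consider the span of $U^{(j)}\otimes U_{\bar e}$ and of all multiples of the $V_f$ with $f\subseteq\sigma_j$, $f\ne e$. Let $D_j$ be its codimension divided by $w^{2d}$, minimized over the mixed spaces. We have to bound $D_0$. We claim that $D_{j-1}\le D_j+o(1)$ for $1\le j<d$.

Put $\lambda_1:=Kc$, and $\lambda_j:=\alpha_j$ for $j\ge2$. Let $f\subseteq\sigma_{j-1}$ be a mixed edge containing $j$. Give weight $c$ to all edges inside $\sigma_j$, and weight $\lambda_j$ to $f\setminus\{j\}$. For $j=1$ we get $Z(\sigma_1)=\alpha_1-\lambda_1(1-c)=0$. For $j\ge2$ no two of these sets are disjoint, so $Z(\sigma_j)=\alpha_j-\lambda_j=0$. By Lemma~\ref{lm:cover}, a general $L_f\subseteq W_{f\setminus\{j\}}$ of density $\lambda_j$, together with general spaces on the edges inside $\sigma_j$, generates a subspace of defect $o(1)$ in $W_{\sigma_j}$.

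The number of such edges $f$ is $K-1$ for $j=1$, and $\binom{2d-j}{d-1}$ for $j\ge2$. In both cases it equals $(1-s_j)\lambda_j/c$. So we can split $\ker\pi_j$ into subspaces $W^f$ of density $c/\lambda_j+o(1)$, and take $V_f:=W^f\otimes L_f$. We take the mixed spaces inside $\sigma_j$ general, so that they also attain $D_j$. Our span at level $j-1$ then contains all but $o(w^{2d})$ dimensions of the kernel of the map induced by $\pi_j$. Its image under this map is the span at level $j$. This proves the claim.

\emph{Step 3: the last index.} The number $D_{d-1}$ is unchanged when $\mathrm{GL}(B)\times\mathrm{GL}(W_d)$ acts on $U^{(d-1)}$, and it can only increase when we pass to a limit of such translates. Let $W^1$ be a complement of $\ker\pi_d$. Scaling $\ker\pi_d$ to zero gives a limit containing $B\otimes W^1$. Scaling a basis of $B$ by distinct powers of a parameter then gives a limit of the form
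\[
\bigoplus_p\,p\otimes U_p,\qquad W^1\subseteq U_p\subseteq W_d,
\]
where $p$ runs over this basis. Every $U_p$ has density at least $s_d-o(1)$. Since $\dim B=(c/s_d+o(1))w^{d-1}$, the average density is at least $s_d+\eta_1-o(1)$. So at least a fraction $\eta_1/3$ of the $U_p$ have density at least $s_d+\eta_1/2$.

The problem now splits into one problem in $W_d\otimes W_{\bar e}$ for each $p$. We may choose the mixed spaces separately for each $p$, since general ones then work for all $p$ at once. The remaining mixed edges are $f_y:=\{d\}\cup(\bar e\setminus\{y\})$ for $y\in\bar e$. Put $\theta:=c/(1-c)$, and note that $1-s_d=d\theta$.

Suppose that $U_p$ contains a subspace $W'$ of density $s_d+\gamma+o(1)$, where $0\le\gamma\le\min(\theta,s_d/T)$. Fix $y_0\in\bar e$. Split a complement of $W'$ into spaces $W^y$, $y\in\bar e$, of density $\theta$ for $y\ne y_0$ and of density $\theta-\gamma$ for $y=y_0$. Put $W^y\otimes L_y$ into $V_{f_y}$, where $L_y\subseteq W_{\bar e\setminus\{y\}}$ is general of density $1-c$. By Lemma~\ref{lm:cover}, these spaces and $V_{\bar e}$ generate the whole of $\bigoplus_yW^y\otimes W_{\bar e}$ up to defect $o(1)$.

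On the edge $f_{y_0}$ an amount $\gamma(1-c)$ of density is still unused. We spend it on $W''\otimes L$, where $L$ comes from Lemma~\ref{lm:dense} for $\bar e$ and $y_0$, and $W''\subseteq W'$ has density $T\gamma(1-c)$. Taking $W'\otimes U_{\bar e}$ into account, we obtain a total defect of at most
\[
(s_d+\gamma)t_{\bar e}-\gamma(1-c)\left(\frac{t_{\bar e}}{1-c}+\eta_0\right)+o(1)=s_dt_{\bar e}-\gamma(1-c)\eta_0+o(1).
\]
We can use $\gamma=0$ for every $p$, and $\gamma=\min(\theta,s_d/T,\eta_1/2)$ for a fraction $\eta_1/3$ of them. Summing over $p$ gives $D_{d-1}\le ct_{\bar e}-2\eta+o(1)$ for some $\eta>0$ depending only on $d$ and $\delta$. Step~2 completes the proof.
\end{proof}

\subsection{Proof of the Main Result}

We return to the polynomial ring, and $o(\cdot)$ now refers to $n\to\infty$. Put
\[
w:=\lfloor n^{1/(2d+2)}\rfloor,\qquad b:=\lfloor n/w\rfloor,\qquad\text{so that}\quad w\to\infty,\quad w^{2d}=o(b).
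\]
Split the variables into $b$ blocks of size $w$, spanning spaces $W_1,\dots,W_b$, and one leftover block. An \emph{edge} is now any $d$-element subset of $\{1,\dots,b\}$, and a \emph{cell} is a $2d$-element subset. The spaces $W_f\subseteq E$ over all edges contain all but $o(N)$ monomials. The spaces $W_\sigma\subseteq S_{2d}$ over all cells contain all but $o(N^2)$ monomials.

Given $r=(c+o(1))N$, a \emph{block subspace} is a sum $V^0=\bigoplus_fV_f$, where the $V_f\subseteq W_f$ are general subspaces of dimension $v:=\lfloor r/\binom bd\rfloor=(c+o(1))w^d$. Thus $\dim V^0\le r$, and the results of the previous subsection apply in every cell. In particular, Lemma~\ref{lm:J} gives
\begin{equation}\label{eq:approx}
\codim V^0E=o(N^2).
\end{equation}

In Lemma~\ref{lm:gain} the mixed spaces were chosen after $U_e$ and $U_{\bar e}$, but in our application the $U_f$ are chosen last. One more union bound removes this difference. Call an ordered pair $(e,\bar e)$ of disjoint edges \emph{typical} if no change of the mixed spaces in the cell $e\cup\bar e$ increases $\dim I(e,\bar e)$.

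\begin{lemma}\label{lm:typical}
Let $V^0$ be a block subspace. For every choice of spaces $V_f\subseteq U_f\subseteq W_f$, all but a fraction $O(w^{2d}/b)=o(1)$ of the ordered pairs of disjoint edges are typical.
\end{lemma}
\begin{proof}
Put $m:=\lfloor b/2d\rfloor$, and fix pairwise disjoint edges $e_1,\dots,e_m,\bar e_1,\dots,\bar e_m$. Different pairs $(e_i,\bar e_j)$ have no mixed edge in common. The data $U_{e_i}$, $V_{\bar e_j}$, $U_{\bar e_j}$ for all $i,j$ range over a family of dimension at most $3mw^{2d}$. For fixed data, a pair fails to be typical only if its own mixed spaces lie in a proper closed subset. By the union bound, for general mixed spaces at most $3mw^{2d}$ of the $m^2$ pairs are not typical, whatever the data. It remains to average over all choices of the $2m$ edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Suppose that the theorem fails for infinitely many $n$, and consider only these $n$. Let $r$ be the largest dimension for which a general $V$ has $VE\ne S_{2d}$. The theorem fails in some dimension at most $r$, and a syzygy of a subspace of $V$ is a syzygy of $V$. So a general $V\in\Gr(r,E)$ has a syzygy. Let $U$, $k$, $t$, $R$, and $\cD$ be as in Lemma~\ref{lm:tangent}.

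\emph{Step 1: excluding small rank.} Since $r+1$ general forms generate $S_{2d}$, we have $r\ge r_0(n,d)-1=(c-o(1))N$. Lemma~\ref{lm:tangent}(a) gives $\codim U^2\ge rt$, so $t>\delta_2N$ by Lemma~\ref{lm:smallt}.

Suppose that $r>\lceil cN\rceil$, and take a general subspace $V'\subseteq V$ of dimension $\lceil cN\rceil$. By~\eqref{eq:approx} we have $\codim V'E=o(N^2)$. By Lemma~\ref{lm:tangent}(a) we have $\dim VE/V'E\ge(r-\lceil cN\rceil)t$. Hence in any case $r=(c+o(1))N$. Now Lemmas~\ref{lm:smallk} and~\ref{lm:tangent}(c) give $2k>\delta_1N$. So there is a constant $\delta_0>0$ with
\begin{equation}\label{eq:mid}
k\ge\delta_0N,\qquad t\ge\delta_0N.
\end{equation}

\emph{Step 2: specialization.} Put $Q:=U^2$. Consider all quadruples of subspaces
\[
U\subseteq E,\qquad Q\subseteq S_{2d},\qquad R\subseteq\ker\mu,\qquad\cD\subseteq\End(E)
\]
that have the same dimensions as the ones above and satisfy
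\begin{equation}\label{eq:closed}
U^2\subseteq Q,\qquad R\subseteq U\cdot U,\qquad\mu(\phi x)\in Q\quad\text{for all }\phi\in\cD,\ x\in R.
\end{equation}
They form a projective variety, on which $\mathrm{GL}_n$ acts. The set of $V\in\Gr(r,E)$ contained in the first member of some quadruple is closed and dense. So it is the whole Grassmannian.

Let $V^0$ be a block subspace. The quadruples with $V^0\subseteq U$ then form a non-empty projective variety, preserved by the torus that scales the blocks. By Borel's fixed point theorem~\cite[Theorem~10.4]{Borel}, one of these quadruples is fixed by the torus. From now on $(U,Q,R,\cD)$ denotes this quadruple. All four spaces are multigraded, and we still have
\begin{equation}\label{eq:dims}
\codim Q\ge rt,\qquad\dim R=\dim(U\cdot U)-\dim Q,\qquad\codim\cD=kt.
\end{equation}

Let $U_f\subseteq W_f$ and $Q_\sigma\subseteq W_\sigma$ be the graded components, and let $\EE$ denote the average over edges or over cells. Then $\EE k_f=k/N+o(1)$ and $\EE t_f=t/N+o(1)$. Let $J_\sigma\subseteq(U^2)_\sigma\subseteq Q_\sigma$ be the space from Lemma~\ref{lm:J} in the cell $\sigma$. A cell contains $2K$ edges, and $\binom b{2d}w^{2d}\sim N^2/2K$. Hence
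\[
\sum_\sigma\codim J_\sigma=cN^2\,\EE t_f+o(N^2)=rt+o(N^2).
\]
Comparing with~\eqref{eq:dims}, we get $\EE\norm{Q_\sigma/J_\sigma}=o(1)$, and so $\dim Q/U^2=o(N^2)$. Put $R':=\ker\mu\cap(U\cdot U)$. By~\eqref{eq:dims} we have $\dim R'/R=\dim Q/U^2$. Therefore all but a fraction $o(1)$ of the cells are \emph{tight}, in the sense that
\begin{equation}\label{eq:tight}
\dim Q_\sigma/J_\sigma=o(w^{2d}),\qquad\dim R'_\sigma/R_\sigma=o(w^{2d}),
\end{equation}
with one suitably chosen function $o(\cdot)$ for all tight cells.

\emph{Step 3: almost every $U_f$ is nearly minimal or nearly full.} Let $\sigma=e\cup\bar e$ be a tight cell. The space $I_0:=V_e\otimes U_{\bar e}+\sum_{f\ne e}V_f\otimes W_{\bar f}$ has defect $ct_{\bar e}+o(1)$ by Lemma~\ref{lm:J}. It contains $J_\sigma$, and $I(e,\bar e)\subseteq I_0+Q_\sigma$. Thus
\[
\df I(e,\bar e)\ge ct_{\bar e}-o(1).
\]
Fix $\delta\le\delta_0/2$. By Lemmas~\ref{lm:gain} and~\ref{lm:typical}, only a fraction $o(1)$ of the pairs $(e,\bar e)$ have $k_e,k_{\bar e},t_{\bar e}\ge\delta$. By~\eqref{eq:mid}, a fraction of the edges bounded away from zero have $k_e\ge\delta$. Two independent random edges are disjoint with probability $1-o(1)$. It follows that only a fraction $o(1)$ of the edges have $k_f,t_f\ge\delta$.

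Since $\delta$ is arbitrary, there is $\xi=\xi(n)\to0$ such that $\min(k_f,t_f)\le\xi$ for all but a fraction $o(1)$ of the edges. Call $f$ \emph{full} if $t_f\le\xi$. A full edge has $k_f=1-c-o(1)$. Hence the fraction of full edges is
\begin{equation}\label{eq:full}
\frac{k}{(1-c)N}+o(1),
\end{equation}
which is bounded away from zero.

\emph{Step 4: counting deformations.} For disjoint edges $e,e'$ the space $\Hom(W_e,W_{e'})$ is an entire weight space of $\End(E)$. Let $\cD_{e,e'}$ be the corresponding component of $\cD$. By~\eqref{eq:full}, for all but a fraction $o(1)$ of the pairs $(e,e')$ there is a full edge $\bar e$, disjoint from both, such that the cells $\sigma:=e\cup\bar e$ and $\sigma':=e'\cup\bar e$ are tight. Consider such a pair with $e$ full. We claim that
\begin{equation}\label{eq:D}
\codim\cD_{e,e'}\ge(t_{e'}-o(1))w^{2d}.
\end{equation}

The space $Q_\sigma$ contains $U_e\otimes U_{\bar e}$, so it has defect $o(1)$. By~\eqref{eq:tight} and Lemma~\ref{lm:J}, all edges $f\subseteq\sigma$ then have $t_f=o(1)$. The component of $\Sym^2E$ at $\sigma$ is the direct sum of the spaces $W_f\otimes W_{\bar f}$ over the pairs $\{f,\bar f\}$, and $\mu$ identifies each summand with $W_\sigma$. Take a pair $\{f,\bar f\}\ne\{e,\bar e\}$. The intersection of $U_e\otimes U_{\bar e}$ and $U_f\otimes U_{\bar f}$ in $W_\sigma$ has defect $o(1)$, and each of its elements gives an element of $R'_\sigma$. So the projection of $R'_\sigma$ to the summand $W_e\otimes W_{\bar e}$ has defect $o(1)$. By~\eqref{eq:tight} the same holds for the projection of $R_\sigma$.

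Let $A$ be the intersection of the latter projection with $W_e\otimes V_{\bar e}$, and let $C:=Q_{\sigma'}\cap(W_{e'}\otimes V_{\bar e})$. Then $\norm A=c-o(1)$. By Lemma~\ref{lm:J}, adding $W_{e'}\otimes V_{\bar e}$ to $J_{\sigma'}$ increases its density by $ct_{e'}+o(1)$. By~\eqref{eq:tight} the same is true for $Q_{\sigma'}$. Hence $\norm C=c(1-t_{e'})+o(1)$. An operator $\phi\in\cD_{e,e'}$ kills all summands of $(\Sym^2E)_\sigma$ except $W_e\otimes W_{\bar e}$. Thus~\eqref{eq:closed} gives
\[
(\phi\otimes\mathrm{id})A\subseteq C.
\]

Choose a basis $y_1,\dots,y_v$ of $V_{\bar e}$. Let $A_l\subseteq W_e$ be the space of coefficients of $y_l$ in the elements of $A$ that involve only $y_1,\dots,y_l$. Define $C_l\subseteq W_{e'}$ in the same way. Then $\phi A_l\subseteq C_l$ for all $\phi\in\cD_{e,e'}$. Also $\sum_l\dim A_l=\dim A$ and $\sum_l\dim C_l=\dim C$, so some $l$ has $\norm{A_l}-\norm{C_l}\ge t_{e'}-o(1)$. The operators mapping $A_l$ into $C_l$ have codimension $\norm{A_l}(1-\norm{C_l})w^{2d}\ge(\norm{A_l}-\norm{C_l})w^{2d}$. This proves~\eqref{eq:D}.

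Finally, we sum~\eqref{eq:D} over the pairs $(e,e')$ with $e$ full. By~\eqref{eq:full} we obtain
\[
kt=\codim\cD\ge\frac{kt}{1-c}-o(N^2).
\]
This contradicts~\eqref{eq:mid} for large $n$, and the theorem is proved.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cr:squares}]
At a basis of $V$, the differential of the map $(g_i)\mapsto\sum_ig_i^2$ has image $VE$. In characteristic zero a polynomial map is dominant if and only if its differential is surjective at a general point. By Theorem~\ref{th:main} this happens exactly when $r\ge r_0(n,d)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cr:froberg}]
By~\cite[Theorem~2]{BDL}, for large $n$ equality~\eqref{eq:froberg} holds in degrees at most $2d-1$ for every $r$. If the series on the right is truncated in one of these degrees, then both sides vanish from that degree on. Otherwise $r<N$, and the coefficient of $\tau^{2d}$ before truncation is $N_{2d}-rN+\binom r2$. So Theorem~\ref{th:main} gives equality in degree $2d$. This coefficient is decreasing in $r$ for $r\le N$. Hence for $r\ge r_0(n,d)$ both sides vanish in all degrees from $2d$ on.
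\end{proof}

\section{Discussions and Open Problems}

We have proved Fr\"oberg's conjecture in degree $2d$, and Ottaviani's conjecture for squares, for every fixed $d$ and all but finitely many $n$. Theorem~\ref{th:main} concerns the generic rank of a matrix with integer polynomial entries, so it holds over every field of characteristic zero. In particular, the differential in Corollary~\ref{cr:squares} is surjective at a real point. Therefore $r_0(n,d)$ is also the least $r$ for which the sums of $r$ squares of real forms have non-empty interior.

The result has two limitations. First, we have not computed $n_0$, and the value given by the proof is certainly very large. So the proof does not settle these conjectures for small $n$. Second, it stops at degree $2d$. In this degree the coefficients of a relation lie in the same space as the generators. This is why a single syzygy of large rank produces a subspace $U$ of positive density, which approximate estimates can detect. In degree $D>2d$ the coefficients of one relation span at most $r=O(n^d)$ dimensions in a space of dimension of order $n^{D-d}$, and this amplification is lost.

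\begin{problem}
Does Fr\"oberg's conjecture hold in degree $2d+1$ for every $r$, when $n$ is large in terms of $d$?
\end{problem}

It would also be interesting to have a version of Theorem~\ref{th:main} for uniformly random forms over a fixed finite field, which is the setting of~\cite{KP}. The count of sparse subspaces in Lemma~\ref{lm:star} has a direct analogue there, but differentiation and specialization do not.

\appendix

\section{Auxiliary Lemmas}\label{app:aux}

\subsection{Proof of Lemma~\ref{lm:cover}}

The argument follows~\cite{HLSZ}. It is enough to find one choice of the $V_f$ with defect $o(1)$, and we may change each $V_f$ by $o(w^{|f|})$ vectors. We use induction on $|\sigma|$. The set $\sigma$ is non-empty, since $Z(\varnothing)=1$. If $Z(\sigma')\le0$ for a proper subset $\sigma'$, we apply the induction hypothesis to $\sigma'$ and take the tensor product with $W_{\sigma\setminus\sigma'}$. So assume that $Z$ is positive on all proper subsets.

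Fix $i\in\sigma$, and put $\sigma':=\sigma\setminus\{i\}$. For $f\ni i$ put $\lambda_f:=Z(\sigma')/Z(\sigma\setminus f)$. From the recurrence
\[
Z(\sigma)=Z(\sigma')-\sum_{f\ni i}c_fZ(\sigma\setminus f)
\]
and $Z(\sigma)\le0$, we get $\sum_{f\ni i}c_f/\lambda_f\ge1$.

If $f\ne\{i\}$, then adding $\lambda_f$ to the weight of $f\setminus\{i\}$ makes $Z(\sigma')$ zero. Let $L_f\subseteq W_{f\setminus\{i\}}$ be spanned by $\lfloor\lambda_fw^{|f|-1}\rfloor$ general vectors. By induction, $L_f$ and general spaces on the subsets of $\sigma'$ generate a subspace of defect $o(1)$ in $W_{\sigma'}$. The same holds for $f=\{i\}$, where $\lambda_f=1$ and $L_f=\CC$. General spaces on the subsets of $\sigma'$ work for all $f$ at once.

Choose subspaces $W^f\subseteq W_i$ of dimension at most $\lceil wc_f/\lambda_f\rceil$ whose direct sum is $W_i$, and put $V_f:=W^f\otimes L_f$. Then $\dim V_f\le(c_f+o(1))w^{|f|}$. Each summand $W^f\otimes W_{\sigma'}$ is generated up to $o(w^{|\sigma|})$ dimensions, and the lemma follows. \qed

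\end{document}
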